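\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Plan of the paper}
\numberwithin{equation}{section}

\newcommand{\HS}{\mathrm{Homeo}_+(S^1)}
\newcommand{\HZ}{\mathrm{Homeo}_{\mathbb Z}(\mathbb R)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ord}{ord}

\title[Recalibrating prongs]{Recalibrating prongs and
$\mathrm{Homeo}_+(S^1)$-representations of link groups}
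\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer, Gordon and Hu proved that a pseudo-Anosov flow on a link complement
yields actions of the link group on the circle in which chosen peripheral
elements act as prescribed rational rotations. We give a short proof of their
theorem, including its faithful orbifold form. The required circular order is
given by a single formula on the stable prongs in the orbit plane. The proof
uses neither order trees nor the ideal boundary of the plane, and it treats all
orders of isotropy at once. It also gives the rotation number of every
peripheral element.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A common way to show that a $3$-manifold group is left-orderable is to make it
act on the circle and then lift the action to the line. Pseudo-Anosov flows are
a rich source of circle actions, by work of Calegari and Dunfield \cite{CD} and
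of Fenley \cite{Fen}. Whether an action lifts is governed by its Euler class, so
it is useful to be able to modify the action. Calegari and Dunfield did this by
``flipping'' \cite[\S 3.3]{CD}. Boyer, Gordon and Hu \cite{BGH} generalised
flipping to an operation they call \emph{recalibration}, and used it to
prescribe the action of peripheral elements of a link group. The purpose of this
paper is to give a simpler proof of their main theorem.

\begin{notation}
Throughout, $L=K_1\cup\dots\cup K_m$ is a link in a closed, connected, oriented
$3$-manifold $W$. Its exterior is $X$, with boundary tori $T_1,\dots,T_m$. If
$\alpha_i$ is an oriented essential simple closed curve on $T_i$ and $n_i\ge1$,
then $X(\alpha_*)$ is the Dehn filling of $X$ along the $\alpha_i$, and
$X(\alpha_*;n_*)$ is the orbifold obtained by giving the core $B_i$ of the
$i$th filling torus cyclic isotropy of order $n_i$. Thus
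\[
\pi_1(X(\alpha_*;n_*))=\pi_1(X)/\langle\!\langle
\alpha_1^{n_1},\dots,\alpha_m^{n_m}\rangle\!\rangle .
\]
The degeneracy locus on $T_i$ of a pseudo-Anosov flow on $W\setminus L$ is
denoted by $\delta_i$ (see \S\ref{subsec:flows}).
\end{notation}

\begin{thm}[{\cite[Theorems 4.5 and 4.7]{BGH}}]\label{thm:main}
Suppose that $W\setminus L$ carries a pseudo-Anosov flow. Choose $\alpha_i$ and
$n_i\geq 1$ with $n_i|\alpha_i\cdot\delta_i|\ge2$, and integers $a_i$ coprime to
$n_i$. Then there is a faithful representation
\[
\rho\colon\pi_1(X(\alpha_*;n_*))\to\HS
\]
such that each $\rho(\alpha_i)$ is conjugate to rotation by $2\pi a_i/n_i$. The
induced representation of $\pi_1(X)$ has non-cyclic image.
\end{thm}

Theorem 4.5 of \cite{BGH} is phrased in terms of a ``well-adapted'' flow on a
closed orbifold. Deleting the distinguished link from that orbifold, and taking
the $\alpha_i$ to be its meridians, gives the data above. For the tree which
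appears in their statement, see Remark \ref{rem:tree}.

The only earlier proof we know is the original one. It circularly orders the
ends of the leaf space of the stable lamination, a non-Hausdorff order tree, by
a case analysis resting on \cite{GK,RS}. The kernel of the action on the ends is
handled using \cite{BRW}. When all $n_i\le2$ the tree may be a line, and a second
construction, based on Fenley's ideal circle, takes over. Beforehand, the Smith
conjecture is used in showing that the orbifold is covered by a manifold. Three
observations replace these steps.

\begin{enumerate}
\item The stable prongs at the lifts of the $B_i$ are disjoint rays in the orbit
plane, so they already have a circular order. Recalibration adds one cocycle to
this order for each lift. At most one of these cocycles is non-zero on any given
triple, and so the sum is again a circular order (Proposition \ref{prop:recal}).
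\item The group acts \emph{freely} on the pairs formed by a point on a lift of
some $B_i$ and a prong at that lift. A countable invariant set of such pairs is
order isomorphic to $\Q/\Z$. This gives the circle action and its faithfulness
together (Theorem \ref{thm:rot}).
\item In the orbit plane of a suitable auxiliary Dehn filling, $\alpha_i$ has
exactly one fixed point when $n_i\ge 2$. This excludes bad $2$-suborbifolds
(Lemma \ref{lem:good}).
\end{enumerate}

We quote three theorems of $3$-dimensional topology, all of which are also used
in \cite{BGH}: Fried's surgery, the description of the orbit space, and the
orbifold theorem. No result of \cite{BGH} is used. Two of its ideas are
retained, namely passing to a finite manifold cover, and reordering $d$ branches
by multiplying their labels by a unit of $\Z/d$. The use of disjoint rays to
build a circle goes back to Mather \cite{Mat}; see also Frankel \cite{Fra} and
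Bonatti \cite{Bon}. Cocycles evaluated at the centre of a tripod are familiar
from the bounded cohomology of groups acting on trees and dendrites; see for
instance \cite{DM}. Step (2) is a geometric form of the usual lexicographic
extension of a circular order \cite[\S 2.2]{Cal}.

\subsection*{Applications to branched covers}
The principal application in \cite{BGH} is the left-orderability of the groups
of cyclic branched covers. Using the faithfulness of $\rho$, we deduce it in a
few lines (Corollary \ref{cor:branched}).

\begin{organization}
Section \ref{sec:prelim} states the background results. In \S\ref{sec:orbifold}
we make the orbifold group act on a plane. Theorem \ref{thm:main} is proved in
\S\ref{sec:recal}, and \S\ref{sec:branched} treats branched covers.
\end{organization}

\section{Preliminaries}\label{sec:prelim}

\subsection{Circular orders and rotation numbers}\label{subsec:orders}
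A function $c\colon E^3\to\Z$ is a \emph{cocycle} if
\[
c(x_2,x_3,x_4)-c(x_1,x_3,x_4)+c(x_1,x_2,x_4)-c(x_1,x_2,x_3)=0
\]
for all $x_1,\dots,x_4\in E$. It is a \emph{circular order} if, in addition, it
is $\pm1$ on triples of distinct elements and $0$ on all other triples. The
standard circular order on $S^1=\R/\Z$ is denoted by $\ord$.

If $f\in\HS$ preserves a set of $d$ points and advances each by $k$ places in
their circular order, then its rotation number is $\rot(f)=k/d\in\R/\Z$. An
element of finite order is conjugate to the rotation with the same rotation
number. See \cite{Ghys} for these facts and for translation numbers.

\subsection{Rays and stars}\label{subsec:rays}
A \emph{ray} in an oriented plane $\OO$ is a properly embedded copy of
$[0,\infty)$. Consider a family of rays, any two of which are disjoint outside a
compact set. Any finitely many of them leave a sufficiently large closed disk
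for the last time at distinct points of its boundary, and the circular order of
these points does not depend on the disk. This defines a circular order on the
family, invariant under the orientation-preserving homeomorphisms which permute
it \cite[\S 2.2]{Bon}.

A \emph{star} with centre $v$ is a union of $d\ge2$ rays which start at $v$ and
are otherwise disjoint. These rays, with $v$ removed, are its \emph{prongs}. By
the Schoenflies theorem there are oriented polar coordinates $(r,\vartheta)$ on
$\OO$ in which the prongs are the half-lines $\vartheta=2\pi j/d$, $j\in\Z/d$.
The $j$th \emph{sector} of the star is
\[
\{r>0,\ 2\pi j/d\le\vartheta<2\pi(j+1)/d\}.
\]
It consists of the $j$th prong and the complementary region which follows it.
The sectors partition $\OO\setminus\{v\}$.

\subsection{Pseudo-Anosov flows and degeneracy loci}\label{subsec:flows}
We refer to \cite[\S 1.1]{BM} for pseudo-Anosov flows on closed manifolds, which
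are understood in the topological sense and include Anosov flows. As in
\cite{BGH}, a pseudo-Anosov flow on $W\setminus L$ is required to be modelled,
in each end, on a neighbourhood of a pseudo-hyperbolic closed orbit with that
orbit deleted. The local stable half-leaves of the missing orbit meet $T_i$ in a
non-empty family of parallel essential simple closed curves. This family is the
\emph{degeneracy locus} $\delta_i$. We orient its components in parallel.

\begin{thm}[Fried {\cite[\S 1]{Fri}}; see also \cite{Iak}]\label{thm:fried}
Let $\gamma_i$ be a slope on $T_i$ with $\gamma_i\cdot\delta_i\ne0$ for each
$i$. After a time change, the flow extends over $X(\gamma_*)$ so that the $i$th
core is a closed orbit with $|\gamma_i\cdot\delta_i|$ stable prongs. The
extension is pseudo-Anosov if $|\gamma_i\cdot\delta_i|\ge2$ for every $i$.
\end{thm}

\begin{thm}[Fenley--Mosher {\cite[\S 4]{FM}}; see also {\cite[\S 1.3]{BM}}]
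\label{thm:plane}
Lift a pseudo-Anosov flow on a closed $3$-manifold $N$ to the universal cover
$\widetilde N$. The space $\OO$ of orbits is a plane, and $\widetilde N\to\OO$
is an $\R$-bundle. If $v\in\OO$ covers a closed orbit with $d$ stable prongs,
then the weak stable leaf of $v$ projects to a star $S_v\subset\OO$ with centre
$v$ and $d$ prongs.
\end{thm}

Distinct points $v,w$ which cover closed orbits have disjoint stars. Indeed, two
orbits in one stable leaf are forward asymptotic, whereas distinct lifts of
closed orbits stay a definite distance apart.

\subsection{Orbifolds}
A \emph{teardrop} is a sphere with one cone point, and a \emph{spindle} is a
sphere with two cone points of different orders. The other bad $2$-orbifolds
have corner reflectors, so they cannot occur in a $3$-orbifold whose isotropy
groups are all cyclic. The orbifold theorem therefore has the following
consequence.

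\begin{thm}[{\cite[Corollary 1.3]{BLP}}]\label{thm:blp}
A closed, connected, orientable $3$-orbifold with cyclic isotropy groups which
contains no teardrop and no spindle is finitely covered by a manifold.
\end{thm}

\section{Orbit spaces of flows on \texorpdfstring{$3$}{3}-orbifolds}
\label{sec:orbifold}

Fix a flow, curves $\alpha_i$ and integers $n_i$ as in Theorem \ref{thm:main}.
Orient $\delta_i$ so that $\Delta_i=\alpha_i\cdot\delta_i$ is positive, and put
\[
\M=X(\alpha_*;n_*),\qquad G=\pi_1(\M),\qquad d_i=n_i\Delta_i\ge2 .
\]
By Theorem \ref{thm:fried} the flow extends over the underlying space of $\M$,
with the $B_i$ as closed orbits. Lift it to the universal cover $\widetilde\M$.
Let $\OO$ be the space of orbits, let $V_i\subset\OO$ be the set of orbits which
cover $B_i$, and let $V=V_1\cup\dots\cup V_m$.

\begin{lemma}\label{lem:plane}
Suppose that $\M$ is finitely covered by a manifold. Then $\OO$ is a plane on
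which $G$ acts preserving orientation, and the following hold.
\begin{enumerate}
\item The stable leaves $S_v$, $v\in V$, are pairwise disjoint stars,
$gS_v=S_{gv}$ for $g\in G$, and $S_v$ has $d_i$ prongs when $v\in V_i$.
\item There are a point $v_i\in V_i$ and a sign $\varepsilon_i$ such that every
$\eta\in\pi_1(T_i)$ fixes $v_i$ and advances the prongs of $S_{v_i}$ by
$\varepsilon_i(\eta\cdot\delta_i)$ places.
\item $G$ is not cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite manifold cover $N$ of $\M$ is a Dehn filling of a finite cover of $X$.
Each filling curve covers some $\alpha_i$ with degree $n_i$, and so meets the
lifted degeneracy locus $d_i\ge2$ times. By Theorem \ref{thm:fried} the lifted
flow on $N$ is pseudo-Anosov, and Theorem \ref{thm:plane} applies to
$\widetilde N=\widetilde\M$. The deck group $G$ preserves the orientation of
$\widetilde\M$, the flow, and its stable foliation. Hence it acts on $\OO$
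preserving orientation, and (1) holds.

The group $\pi_1(T_i)$ stabilises a component of the preimage of the $i$th
filling torus. Let $v_i$ be its core. The boundary of this component is a
cylinder, in which $\delta_i$ lifts to $d_i$ parallel lines, one for each prong
of $S_{v_i}$. A lift of the loop $\eta$ crosses these lines $\eta\cdot\delta_i$
times, counted with sign. This proves (2).

Finally, $N$ is closed, orientable and aspherical, so the subgroup $\pi_1(N)$ of
$G$ has $H_3(\pi_1(N))\cong\Z$. No cyclic group has this property.
\end{proof}

The hypothesis of Lemma \ref{lem:plane} always holds, as we now see by applying
that lemma to a different filling.

\begin{lemma}\label{lem:good}
The orbifold $\M$ is finitely covered by a manifold.
\end{lemma}

\begin{proof}
If $n_i=1$, put $\gamma_i=\alpha_i$. If $n_i\ge2$, let $\gamma_i$ be any slope
with $|\gamma_i\cdot\delta_i|>\Delta_i$. Then $|\gamma_i\cdot\delta_i|\ge2$ for
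all $i$, so Lemma \ref{lem:plane} applies to the manifold
$Y=X(\gamma_*)=X(\gamma_*;1,\dots,1)$. Write $\OO'$, $V'_i$ and $v'_i$ for the
resulting objects.

Suppose that $n_i\ge2$. Then $\alpha_i\in\pi_1(Y)$ advances the
$|\gamma_i\cdot\delta_i|$ prongs at $v_i'$ by $\pm\Delta_i$ places, and
$0<\Delta_i<|\gamma_i\cdot\delta_i|$. It therefore moves every sector at $v'_i$
off itself, so $v'_i$ is its only fixed point in $\OO'$. In particular
$\alpha_i\ne1$ in $\pi_1(Y)$. Nor is $\alpha_i$ conjugate to $\alpha_j^{\pm1}$
for any $j\ne i$, since such a conjugate fixes a point of $V'_j$.

The exterior of the singular set of $\M$ is a submanifold of $Y$. A teardrop in
$\M$ would thus give a disk in $Y$ bounded by some $\alpha_i$ with $n_i\ge2$. A
spindle would give an annulus joining such an $\alpha_i$ to $\alpha_j^{\pm1}$
with $j\ne i$. Both have just been excluded, so Theorem \ref{thm:blp} applies.
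\end{proof}

\section{Recalibrating prongs and
\texorpdfstring{$\HS$}{Homeo+(S1)}-representations}\label{sec:recal}

\subsection{Recalibration}
This subsection uses only the fact that $G$ acts on the plane $\OO$, preserving
orientation and permuting the disjoint stars $S_v$, $v\in V$. Let $d_v$ be the
number of prongs of $S_v$. Let $E$ be the set of all prongs of all these stars,
and let $c$ be its $G$-invariant circular order from \S\ref{subsec:rays}.

Fix $v\in V$. A prong $x\in E$ either belongs to $S_v$ or is a connected set
disjoint from $S_v$. In both cases it lies in a single sector of $S_v$, say the
$j$th, and we put
\[
\theta_v(x)=j/d_v\in\R/\Z .
\]
We apply $\theta_v$ to a triple $\x\in E^3$ entry by entry, and say that $v$
\emph{separates} $\x$ if the three entries of $\theta_v(\x)$ are distinct.

\begin{lemma}\label{lem:sectors}
\leavevmode
\begin{enumerate}
\item If $v$ separates $\x$, then $c(\x)=\ord(\theta_v(\x))$.
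\item For $g\in G$ and $v\in V$, the difference $\theta_{gv}(gx)-\theta_v(x)$ is
independent of $x\in E$.
\item A triple is separated by at most one $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute $c(\x)$ using a large round disk in polar coordinates adapted
to $S_v$. Part (2) holds because $g$ carries the sectors of $S_v$ to those of
$S_{gv}$, preserving their circular order.

For (3), suppose that $w$ separates $\x$, and let $v\ne w$. The star $S_v$ lies
in one component $U$ of $\OO\setminus S_w$. The set $\OO\setminus U$ is
connected and misses $S_v$, so it lies in one sector of $S_v$. As $U$ is
contained in a sector of $S_w$, at least two entries of $\x$ lie in
$\OO\setminus U$. Thus $v$ does not separate $\x$.
\end{proof}

\begin{prop}\label{prop:recal}
For each $v\in V$ let $u_v$ be an integer coprime to $d_v$, with $u_{gv}=u_v$
for all $g\in G$. Then
\[
c'(\x)=
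\begin{cases}
\ord(u_v\theta_v(\x))&\text{if $v\in V$ separates $\x$,}\\
c(\x)&\text{if no point of $V$ separates $\x$}
\end{cases}
\]
defines a $G$-invariant circular order on $E$.
\end{prop}

\begin{proof}
The function $c'$ is well defined by Lemma \ref{lem:sectors}(3). It is
$G$-invariant by Lemma \ref{lem:sectors}(2), because $\ord$ is invariant under
rotations. Multiplication by $u_v$ permutes $\frac1{d_v}\Z/\Z$, so the entries
of $u_v\theta_v(\x)$ are distinct exactly when $v$ separates $\x$. Hence $c'$ is
$\pm1$ on triples of distinct prongs and $0$ on all others. Moreover
\begin{equation}\label{eq:sum}
c'(\x)=c(\x)+\sum_{v\in V}\Big(\ord(u_v\theta_v(\x))-\ord(\theta_v(\x))\Big).
\end{equation}
Indeed, the summand at $v$ vanishes unless $v$ separates $\x$, and in that case
it equals $c'(\x)-c(\x)$ by Lemma \ref{lem:sectors}(1). Each summand is a
difference of two pullbacks of the cocycle $\ord$, and at most one is non-zero
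on a given triple. So $c'$ is a cocycle.
\end{proof}

\subsection{The action on the circle}

\begin{thm}\label{thm:rot}
For any integers $u_i$ coprime to $d_i$, there is a faithful representation
$\rho\colon G\to\HS$ such that
\[
\rot(\rho(\eta))=\frac{u_i\,(\eta\cdot\delta_i)}{d_i}
\qquad\text{for all $i$ and all }\eta\in\pi_1(T_i).
\]
\end{thm}

\begin{proof}
Lemmas \ref{lem:plane} and \ref{lem:good} provide the plane and its stars. Let
$c'$ be the order of Proposition \ref{prop:recal} with $u_v=\varepsilon_iu_i$
for $v\in V_i$.

Choose a countable dense subset of $B_1\cup\dots\cup B_m$. Each $v\in V$ is a
flow line in $\widetilde\M$. Let $Q_v$ be the set of points of this line which
lie over the chosen subset. Ordered by the direction of the flow, $Q_v$ is a
countable dense linear order without endpoints. For a prong $x$ of $S_v$ put
$F_x=\{x\}\times Q_v$, and let
\[
F=\bigsqcup_{x\in E}F_x .
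\]
The group $G$ acts freely on $F$. For if $g$ fixes $(x,q)$ and $q$ lies over
$B_i$, then $g$ belongs to the isotropy group of $q$. This group has order $n_i$
and is generated by a conjugate of $\alpha_i$, which advances the $n_i\Delta_i$
prongs at $q$ by $\pm\Delta_i$ places. It therefore permutes them freely, and
$g=1$.

Order $F$ circularly by replacing each point $x$ of $(E,c')$ with the linearly
ordered set $F_x$. This order is $G$-invariant. Deleting one point from $F$
leaves a countable dense linear order without endpoints, which by Cantor's
theorem is isomorphic to $\Q\cap(0,1)$. We may therefore identify $F$ with
$\Q/\Z$. Every order-preserving bijection of $\Q/\Z$ extends uniquely to an
element of $\HS$, so we obtain a faithful representation $\rho\colon G\to\HS$.

Each $F_x$ is the set of rational points of an open arc $I_x\subset S^1$. These
arcs are disjoint, they are arranged according to $c'$, and
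$\rho(g)I_x=I_{gx}$. Let $v=v_i$. By the definition of $c'$, the $d_i$ arcs
belonging to the prongs $x$ of $S_v$ occur in the same circular order as the
labels $u_v\theta_v(x)$, and these labels run through $\frac1{d_i}\Z/\Z$. By
Lemma \ref{lem:plane}(2), an element $\eta\in\pi_1(T_i)$ adds
$u_i(\eta\cdot\delta_i)/d_i$ to each label. So $\rho(\eta)$ advances the initial
points of these $d_i$ arcs by $u_i(\eta\cdot\delta_i)$ places, which gives its
rotation number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u_i=a_i+n_it_i$, where $t_i$ is the product of the primes which divide
$d_i$ but not $a_i$. Each prime factor of $d_i$ divides exactly one of $a_i$ and
$n_it_i$, so $u_i$ is coprime to $d_i$. Let $\rho$ be given by Theorem
\ref{thm:rot}. Then $\rho(\alpha_i)$ has finite order, and its rotation number is
\[
u_i\Delta_i/d_i=u_i/n_i\equiv a_i/n_i\pmod\Z .
\]
It is therefore conjugate to rotation by $2\pi a_i/n_i$. The image of
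$\pi_1(X)\to G\to\HS$ is isomorphic to $G$, which is not cyclic by Lemma
\ref{lem:plane}(3).
\end{proof}

\begin{remark}\label{rem:tree}
The statement of \cite[Theorem 4.5]{BGH} also records an action of $G$ on a
cyclically ordered $\R$-order tree. This is the usual action on the leaf space
of the stable lamination of $\OO$, which is cyclically ordered by the
orientation of the plane \cite{GK}, with the local orders at $V$ recalibrated.
It is easily recovered here. The branches at $v\in V$ correspond to the sectors
of $S_v$, and one lists them in the order of $u_v\theta_v$. This is
$G$-invariant by Lemma \ref{lem:sectors}(2). The tree is used once more in
\cite[Theorem 6.2]{BGH}, to show that a meridian parallel to the degeneracy
locus has rotation number zero. That is a special case of Theorem \ref{thm:rot}.
\end{remark}

\section{Left-orderable cyclic branched covers}\label{sec:branched}

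Now let $W$ be an integer homology sphere, and let $\mu_i$ be a meridian of
$K_i$. An epimorphism $\psi\colon\pi_1(X)\to\Z/n$ with all $\psi(\mu_i)\ne0$
determines a cyclic branched cover $\Sigma_\psi(L)$ of $W$. The argument below
follows the lifting strategy of \cite{Hu} and \cite[\S 5]{BGH}.

\begin{cor}[{\cite[Theorem 1.2]{BGH}}]\label{cor:branched}
If $W\setminus L$ carries a pseudo-Anosov flow with $\mu_i\cdot\delta_i\ne0$ for
all $i$, then $\pi_1(\Sigma_\psi(L))$ is left-orderable for every such $\psi$.
\end{cor}

\begin{proof}
Write $\psi(\mu_i)/n=a_i/n_i$ in lowest terms, so that $n_i\ge2$ is the order of
$\psi(\mu_i)$. Apply Theorem \ref{thm:main} with $\alpha_i=\mu_i$. The group
$\pi_1(\Sigma_\psi(L))$ is the image of $\ker\psi$ in $G$.

Let $\HZ$ be the group of lifts to $\R$ of elements of $\HS$, let $z$ be
translation by $1$, and let $\tau$ be the translation number. Commuting elements
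of $\HS$ have commuting lifts, since $\tau$ is a conjugacy invariant. So the
Euler class of $\pi_1(X)\to G\to\HS$ vanishes on each $T_i$. These tori generate
$H_2(X)$, and $H_1(X)$ is free on the $\mu_i$. Hence the Euler class is zero,
and there is a lift $\tilde\rho\colon\pi_1(X)\to\HZ$.

Define a homomorphism $\phi\colon\pi_1(X)\to\frac1n\Z$ by
$\phi(\mu_i)=\tau(\tilde\rho(\mu_i))$. Then $n\phi\equiv\psi\pmod n$, so $\phi$
is integer-valued on $\ker\psi$, and $\sigma(g)=z^{-\phi(g)}\tilde\rho(g)$ is a
homomorphism $\ker\psi\to\HZ$. If $g$ is conjugate in $\pi_1(X)$ to
$\mu_i^{n_i}$, then $\tilde\rho(g)$ covers the identity and has translation
number $\phi(g)$, so $\sigma(g)=1$. Therefore $\sigma$ descends to
$\pi_1(\Sigma_\psi(L))$. There it lifts $\rho$, so it is faithful. A group which
acts faithfully on $\R$ preserving orientation is left-orderable.
\end{proof}

\end{document}
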